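\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{{\bf Gr}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Linearly degenerate systems associated with submanifolds of $\Gr(d,d+m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A submanifold $X\subset\Gr(d,d+m)$ of codimension $m$ encodes a system of $m$ first-order PDEs for $m$ functions of $d$ variables. For $m=2$, $d=4$, Doubrov, Ferapontov, Kruglikov and Novikov showed by computer algebra that the integrable systems are the linearly degenerate ones, and that $X$ is then a linear section or a Chasles variety. We extend the classification of linearly degenerate systems to higher dimensions and to three components. The proof is geometric and uses no computer. Under non-degeneracy assumptions the result is as follows.
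\begin{itemize}
\item For $m=2$ and every $d\ge3$ there are two types, Monge-Amp\`ere and Chasles.
\item For $m=3$ and every $d\ge5$ there are three types: Monge-Amp\`ere, Chasles, and a new mixed type.
\end{itemize}
For arbitrary $m$ we prove that $X$ is algebraic and is covered by rational normal curves of degree at most $m$, the maximal degree forcing the Chasles type. For every $m\geq3$, in particular in $\Gr(4,7)$, we construct linearly degenerate systems of neither classical type.

\medskip
\noindent MSC: 14M15, 35L65, 37K10, 53A20.

\noindent{\bf Keywords:} Submanifold of the Grassmannian, Linear Degeneracy, Monge-Amp\`ere System, Chasles Construction, Rational Normal Curve.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}

Let $u^1,\dots,u^m$ depend on $x^1,\dots,x^d$, and let $A=(A_1,\dots,A_m)$ be the $d\times m$ matrix whose columns are the gradients $A_a=Du^a$. We study determined systems
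\begin{equation}\label{sys}
F^1(A)=\dots=F^m(A)=0,\qquad m\geq2.
\end{equation}
Regard $A$ as a map from $S=\C^m$ to $E=\C^d$. If $V$ is the space with coordinates $x^i,u^a$, then $V^*=S\oplus E$, and $P_A=\{s+As\}$ is, up to the sign of $x$, the conormal space to the graph of $u$. Hence (\ref{sys}) defines a submanifold $X$ of dimension $n=m(d-1)$ in $\Gr(m,V^*)=\Gr(d,V)$. Everything below is holomorphic, $X$ is connected, and classification statements refer to a neighbourhood of a generic point of $X$. Three types of systems will appear.

\medskip\noindent{\bf Monge-Amp\`ere systems} \cite{Boillat,DFKN2}. Each $F^\alpha$ is a linear combination of the minors of $A$ of all orders, including $1$. Thus $X$ is a linear section of the Grassmannian.

\medskip\noindent{\bf Chasles systems} \cite{DFKN1,DFKN3}. Here $X$ consists of the spaces $\la p_1,\dots,p_m\ra$, where $(p_1,\dots,p_m)$ runs through a linear subspace $W\subset(V^*)^m$ of dimension $n+1$.

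\medskip\noindent{\bf Mixed systems} ($m=3$). Fix a hyperplane $H\subset V^*$ and a subspace $W\subset\Lambda^2H\oplus V^*$ of codimension six. Then $X$ consists of the spaces $p_1\wedge p_2$, where $(p_1,p_2)\in W$ and the bivector $p_1$ is decomposable. An example, for functions $u,v,w$, is
\begin{equation}\label{example}
a^{\alpha i}u_i+b^{\alpha i}v_i+(1+u_1)\,c^{\alpha i}w_i=\mu^{\alpha ij}(u_iv_j-u_jv_i),\qquad\alpha=1,2,3,
\end{equation}
with arbitrary constant coefficients.

\medskip
For $m=2$, $d=4$ and a characteristic quadric of rank four, Theorem 1 of \cite{DFKN3} states that four properties are equivalent: integrability by hydrodynamic reductions, half-flatness of the characteristic conformal structure on every solution, linear degeneracy, and being of Monge-Amp\`ere or Chasles type. Its core is the classification of linearly degenerate systems, obtained by a machine prolongation to fifth-order jets. The authors asked for a geometric proof. They also conjectured that the same two types exhaust the integrable systems in $\Gr(4,7)$, with the Chasles varieties in the role of general linearly degenerate systems.

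Our goal is to carry out the classification of linearly degenerate systems geometrically, for two and three components and with no upper bound on $d$.

\subsection{Non-degeneracy}

At a point of $X$, let $T\subset\Hom(S,E)$ be the tangent space and let $\sigma:\Hom(S,E)\to N=\Hom(S,E)/T$ be the {\it symbol}. The conormal space $\N=N^*$ lies in $\Hom(E,S)$ via $\la\psi,B\ra=\operatorname{tr}\psi B$. Elements of $S^*$ are rows, so that $\la\psi,\xi\otimes r\ra=r\psi\xi$. We write $e_a$ and $e^a$ for dual bases of $S$ and $S^*$.

For $\xi\in E$ put $\sigma_\xi(r)=\sigma(\xi\otimes r)$ and $\Delta(\xi)=\det\sigma_\xi$. The characteristic variety is $\Delta=0$. Where $d\Delta\neq0$ on it, $\sigma_\xi$ has corank one. There are then $r\in S^*$ and $\psi\in\N$, unique up to scale, with
$$z=\xi\otimes r\in T,\qquad\psi\xi=0 .$$
We call $z$ a {\it characteristic direction}, and keep the notation $z,\xi,r,\psi$ throughout. Let $Z\subset\PP(T)$ be the variety of all rank one tangent directions. We use the following open conditions.
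\begin{itemize}
\item[(N0)] $\Delta$ is irreducible, and $\psi$ has rank $m$ for a generic characteristic $\xi$.
\item[(N1)] Every nonzero element of $\N$ has rank $m$.
\item[(N2)] The points where $\sigma_\xi$ has corank at least two have codimension at least two in $Z$.
\end{itemize}
Condition (N1) says that $\sigma_\xi$ is 1-generic in the sense of \cite{Eisenbud}. It forces $d\geq2m-1$ and implies (N0). A generic symbol satisfies (N0) if $d\geq m+1$, and all three conditions if $d\ge2m-1$. For $m=2$, (N1) just means that the characteristic quadric is irreducible. For $m=3$, $d=4$, (N0) holds whenever the characteristic cubic surface is smooth.

\subsection{Linearly degenerate systems and the equivalence group}

Translate a point of $X$ to the origin, and define the $N$-valued second fundamental form by the expansion $\sigma(A)=\II(A,A)+\dots$ on $X$. The system is {\it linearly degenerate} if, at every point and for every characteristic direction,
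\begin{equation}\label{LD}
\la\psi,\II(z,z)\ra=0 .
\end{equation}
The left-hand side is proportional to the derivative of $\Delta(\xi)$ along $z$ at fixed $\xi$. Travelling wave reductions are the intersections of $X$ with translates of $\Hom(S,E')$, $E'\subset E$. So (\ref{LD}) says that in two-dimensional reductions each characteristic speed is constant along its eigenvector, which is the definition used in \cite{DFKN1,DFKN3}.

We classify modulo the group ${\bf SL}(V)$. Besides translations and linear changes in $S$ and $E$, it contains the maps $A\mapsto A(1+\beta A)^{-1}$, $\beta\in\Hom(E,S)$. These subtract $\sigma(B\beta B)$ from $\II(B,B)$, and so preserve (\ref{LD}).

\subsection{Summary of the main results}

\begin{theorem}\label{T1}
{\rm(a)} Let $m=2$, $d\geq3$, and let the characteristic quadric be irreducible. System (\ref{sys}) is linearly degenerate if and only if it is of Monge-Amp\`ere or Chasles type.

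{\rm(b)} Let $m=3$, $d\geq5$, and assume (N1), (N2). System (\ref{sys}) is linearly degenerate if and only if it is of Monge-Amp\`ere, Chasles or mixed type.
\end{theorem}

\begin{theorem}\label{T2}
Let $m\geq2$ be arbitrary.

{\rm(a)} Suppose that $X$ is linearly degenerate and satisfies (N0). Then a generic characteristic direction is tangent to an arc, lying in $X$, of a rational normal curve of degree $k\le m$. The Zariski closure of $X$ has dimension $n$ and degree at most $n!\,m^n$.

{\rm(b)} If in addition (N1), (N2) hold and $k=m$, then $X$ is of Chasles type.

{\rm(c)} If $m\geq3$, every symbol satisfying (N0) is the symbol at some point of a linearly degenerate system that is of neither Monge-Amp\`ere nor Chasles type.
\end{theorem}

For two components, the integrability statements of \cite{DFKN3} extend as well.

\begin{corollary}
Let $m=2$, $d\geq4$, and let the characteristic quadric have rank four. The following are equivalent:

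{\rm(a)} all four-dimensional travelling wave reductions of rank four are integrable by hydrodynamic reductions;

{\rm(b)} all of these reductions carry half-flat conformal structures on their solutions;

{\rm(c)} the system is linearly degenerate;

{\rm(d)} the system is of Monge-Amp\`ere or Chasles type.

\noindent Every such system has a Lax pair in parameter-dependent vector fields.
\end{corollary}

For $d=3$, linearly degenerate integrable two-component systems were described in \cite{DFKN1}. Two-component Monge-Amp\`ere systems in all dimensions were treated in \cite{DFKN2}. The expectation that integrability forces linear degeneracy for $d\geq4$ goes back to \cite{FKK}. Scalar second-order equations were studied in \cite{GMM}.

For $d=2$ the problem belongs to the theory of line congruences \cite{AF}. Congruences of order one in $\PP^4$ are studied in \cite{DePoi,Peskine}. Step 1 of Section \ref{sec:lines} is a short version of an argument for a theorem of \cite{AF}. The correspondence between conormal spaces used in Section \ref{sec:curves} underlies the theory of associated hypersurfaces and Chow--Lam loci \cite{GKZ,Pratt}.

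\section{Examples and classification results}

\subsection{Systems associated with partitions}

All three types come from one construction. Fix a decomposition $S=S_1\oplus\dots\oplus S_l$ with $\dim S_i=a_i$. Put $\E_i=\Lambda^{a_i}S_i$ if $a_i\ge2$, and $\E_i=S$ if $a_i=1$. Let $\E=\bigoplus\E_i$, and let $p^0\in\E$ be the tuple of volume elements of the $S_i$. The embedding $s\mapsto s+As$ acts on polyvectors, and sends $p\in\E$ to an element $A\cdot p$ of $\bigoplus\Lambda^{a_i}V^*$.

Take a linear map $L$ from the latter space to $\C^{\dim\E+m-1}$ whose kernel on $\E$ is $\la p^0\ra$, and consider the equations
\begin{equation}\label{part}
L(A\cdot p)=0
\end{equation}
near $(A,p)=(0,p^0)$. We can solve $\dim\E-1$ of them for $p$ up to scale. There remain $m$ equations for $A$, whose differentials we assume to be independent. The partitions $(m)$, $(1,\dots,1)$ and $(2,1)$ give the Monge-Amp\`ere, Chasles and mixed types.

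\begin{proposition}\label{P1}
Every system (\ref{part}) is linearly degenerate.
\end{proposition}

\begin{proof}
Translate a point of $X$ to the origin, and let $p$ be the corresponding element of $\E$. We have $(\xi\otimes r)\cdot p'=p'+\xi\wedge\iota_rp'$. For $p'$ near $p$, the map $r\mapsto\iota_rp'$ is an isomorphism of $S^*$ onto the fixed $m$-dimensional space $I=\bigoplus\iota_{S^*}\E_i$. Hence $(p',r)\mapsto(\xi\otimes r)\cdot p'$ is a local isomorphism onto the linear space $\E\oplus(\xi\wedge I)$.

If $z=\xi\otimes r\in T$, then $L$ annihilates $p$ and $\dot p+\xi\wedge\iota_rp$ for some $\dot p\in\E$. The line $p+t(\dot p+\xi\wedge\iota_rp)$ therefore gives a curve $\xi\otimes r(t)$ in $X$ tangent to $z$. So $\II(z,z)\in\sigma(\xi\otimes S^*)$, and this space is annihilated by $\psi$.
\end{proof}

\subsection{Normal forms}\label{sec:normal}

Solving (\ref{part}) for $p$ gives the following forms near any generic point. A Chasles system is
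\begin{equation}\label{Ch}
A=Y(1+\Gamma(Y))^{-1},\quad Y\in T,\qquad\II(B,B)=-\sigma(B\Gamma(B)),
\end{equation}
where $\Gamma:T\to\End S$ is an arbitrary linear map, taken modulo scalar matrices.

Put $\sigma_3(\xi)=\sigma(\xi\otimes e^3)$. In any chart with $H=\la e_1,e_2\ra\oplus E$, a mixed system is
\begin{equation}\label{Mix}
\begin{gathered}
\sigma(Y)=\mu(A_1\wedge A_2),\quad Y=(A_1,A_2,Ag),\quad g=e_3+\gamma(Y)+\pi(A_1\wedge A_2),\\
\II(B,B)=\mu(B_1\wedge B_2)-\sigma_3(B\gamma(B)).
\end{gathered}
\end{equation}
Here $\mu:\Lambda^2E\to N$, $\gamma:\Hom(S,E)\to S$ and $\pi:\Lambda^2E\to S$ are arbitrary linear maps. The map $\pi$ first appears in the cubic term of $\sigma(A)$, to which it contributes $-\sigma_3(A\pi(A_1\wedge A_2))$.

We record two facts that follow from (N0). For a plane $\ell\subset E$ put $T_\ell=T\cap\Hom(S,\ell)$.

First, on a generic $\ell$ the polynomial $\Delta$ has $m$ simple roots. The corresponding $r_i$ are independent, so $z_1,\dots,z_m$ form a basis of $T_\ell$. If $\xi_0,\dots,\xi_{d-1}$ is a generic basis of $E$, then $T=\bigoplus_j T_{\la\xi_0,\xi_j\ra}$. Hence {\it characteristic directions span $T$}.

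Second, suppose that $\sigma(B\Gamma(B))=0$ on $T$. Polarising with $z$ and pairing with $\psi$ gives $\Gamma(z)\psi\in\N$. This element kills $\xi$, so it is a multiple of $\psi$, and $\Gamma(z)$ is scalar. Thus {\it the forms $\sigma(B\Gamma(B))$ make up a space $\g_C(T)$ of constant dimension}.

\subsection{Systems of neither classical type}

We prove Theorem \ref{T2}(c). Condition (N0) gives $d\geq m+1$. The matrices of rank less than $m$ have codimension two if $d=m+1$, and $\dim\PP(\N)\geq2$. So in all cases some nonzero $\psi_0\in\N$ kills a plane $\ell$. Then $\dim T_\ell\geq m+1$, and $T_\ell$ contains a matrix $B$ of rank two. Choose a basis of $S$ and a map $\mu$ with $\la\psi_0,\mu(B_1\wedge B_2)\ra\ne0$. For a nonzero $\gamma\in E^*$ consider the system
$$\sigma\bigl(A_1,A_2,(1+\gamma(A_1))A_3,A_4,\dots,A_m\bigr)=\mu(A_1\wedge A_2).$$
It belongs to the partition $(2,1,\dots,1)$, so it is linearly degenerate.

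At the origin, $\II(z,z)=-\gamma(\xi)r_1r_3\,\sigma_3(\xi)$, which is nonzero for generic $z$. For Monge-Amp\`ere systems this quantity vanishes, since minors are affine along rank one lines. Also $\la\psi_0,\II(B,B)\ra\neq0$, whereas $\psi_0B=0$ makes this pairing vanish for every element of $\g_C(T)$. Since $\g_C$ has constant dimension, $\II\notin\g_C$ at nearby points as well. So the system is of neither type.

In particular, the generic system (\ref{example}) with $d=4$ is a linearly degenerate ninefold in $\Gr(4,7)$, with a smooth characteristic cubic, that is of neither type.

\subsection{Lax pairs for two-component Chasles systems}\label{sec:Lax}

Assume (N1). Along a solution $M\subset V$ we have a conormal frame $(p_1,p_2):M\to W$. The annihilator $W^\perp\subset V\oplus V$ has dimension five. Its elements $y=(y^1,y^2)$ with both components tangent to $M$ form a rank two bundle, which is $\N$. Put $D_\lambda=\{\lambda_1y^1+\lambda_2y^2:y\in\N\}$. By (N1) this is a two-dimensional distribution on $M$. We claim that it is integrable for every $\lambda\in\PP^1$.

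A constant change of frame reduces the claim to $\lambda=(1:0)$. The forms $b_i(v,v')=\la\partial_vp_i,v'\ra$ on $TM$ are symmetric. As $\partial_vp\in W$, we have $b_1(v,y^1)+b_2(v,y^2)=0$. For sections $y,\tilde y$ of $\N$, the bracket $[y^1,\tilde y^1]$ is the first component of $\hat y=\partial_{y^1}\tilde y-\partial_{\tilde y^1}y\in W^\perp$. Now
$$\la p_1,\hat y^2\ra=b_1(\tilde y^1,y^2)-b_1(y^1,\tilde y^2)=b_2(y^2,\tilde y^2)-b_2(\tilde y^2,y^2)=0,$$
and $\la p_2,\hat y^2\ra=-\la p_1,\hat y^1\ra=0$. Hence $\hat y$ is a section of $\N$, which proves the claim.

\section{Proofs of the main results}

From now on $X$ is linearly degenerate and satisfies (N0).

\subsection{Characteristic curves and algebraicity}\label{sec:curves}

\begin{proposition}\label{P2}
Let $\xi$ be characteristic at $A\in X$, with $d\Delta(\xi)\neq0$ and $\psi$ of rank $m$. Then $X$ contains a curve $A(t)=A+\xi\otimes r(t)$, $r(t)=tr-t^2q+\dots$, along which there is a conormal vector $\psi(t)=\psi+t\psi_1$ such that
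\begin{equation}\label{pencil}
\psi(t)\xi=0,\qquad r(t)\psi(t)=t\,r\psi .
\end{equation}
It is an arc of a rational normal curve of degree $k=\dim R$, where $R\subset S^*$ is the span of all $r(t)$.
\end{proposition}

\begin{proof}
Take $A=0$. Let $\mathcal Z\subset X\times\PP(E)$ be the hypersurface $\Delta=0$. It is smooth near the given point. By (\ref{LD}), the vector field $(z,0)$ is tangent to it, so its integral curves have the form $\xi\otimes r(t)$.

Consider the map $X\times\PP(E)\to\Gr(m+1,V^*)$ sending $(A,\xi)$ to $\Pi=P_A+\la\xi\ra$. Source and target have the same dimension. Identify $V^*/\Pi$ with $E/\xi$. The differential sends $(B,\delta\xi)$ to the homomorphism $s+As\mapsto Bs$, $\xi\mapsto\delta\xi$. At points of $\mathcal Z$ its kernel is spanned by $(z,0)$, and its image is annihilated by
$$\varphi=(\psi,A\psi)\in\Hom(V^*/\Pi,\Pi).$$
Hence $\mathcal Z$ maps onto a submanifold $\mathcal Y$ of codimension two, and the fibres are our curves.

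Along a fibre, $\Pi$ is fixed and $\varphi$ stays in the two-dimensional conormal space of $\mathcal Y$ at $\Pi$. The image of $\varphi$ is $P_A$, which moves with nonzero velocity. So we may take the affine coordinate of the pencil as the parameter $t$, and scale $\varphi$ to be $\varphi(t)=\varphi_0+t\varphi_1$. Then $\psi(t)$ and $r(t)\psi(t)$ are linear in $t$, which gives (\ref{pencil}).

Choose a right inverse $\iota$ of $\psi$ and put $\Gamma=\psi_1\iota$. Then
\begin{equation}\label{curve}
r(t)=t\,r(1+t\Gamma)^{-1}.
\end{equation}
The space $R$ is the cyclic subspace of $\Gamma$ generated by $r$. After clearing the denominator $\det(1+t\Gamma|_R)$, the coordinates of $(1:r(t))$ span all polynomials of degree at most $k$.
\end{proof}

We call these curves {\it characteristic}, and write $k$ for their generic degree. Expanding (\ref{pencil}), and differentiating the conormality condition, we get
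\begin{equation}\label{psi1}
\begin{gathered}
r\psi_1=q\psi,\qquad s\psi_1=s\Gamma\psi\in R\psi\quad(s\in R),\\
\II(z,z)=-\sigma(\xi\otimes q),\qquad\la\psi_1,B\ra=-2\la\psi,\II(z,B)\ra\quad(B\in T).
\end{gathered}
\end{equation}
The annihilator $R^\perp\subset S$ lies in every $P(t)=P_{A(t)}$. Moreover, $P(t)/R^\perp$ is the image of
\begin{equation}\label{chi}
\chi(t)=(1+t\Gamma,\,tz):\ S/R^\perp\to\Pi/R^\perp .
\end{equation}
The maximal minors of $\chi$ are the coordinates of the rational normal curve, so $\chi(t)$ is injective for every $t\in\PP^1$.

\begin{proof}[Proof of Theorem \ref{T2}(a)]
It remains to prove algebraicity. Choose a basis $z_1,\dots,z_n$ of $T$ consisting of generic characteristic directions. For each $i$, take a hypersurface transversal to $z_i$, extend $z_i$ along it, and draw the curves (\ref{curve}). This gives local coordinates $(t,y)$ on $X$.

Let $f$ be the restriction to $X$ of a polynomial of degree $\nu$ in the Pl\"ucker coordinates. Minors are affine in $r(t)$, so $\det(1+t\Gamma(y))^\nu f$ is a polynomial of degree at most $m\nu$ in $t$. The lowest Taylor term of $f$ is therefore killed by $\partial_{z_i}^{m\nu+1}$, for each $i$. Such terms span a space of dimension at most $(m\nu+1)^n$. This bounds the Hilbert function of the Zariski closure of $X$, and both claims follow.
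\end{proof}

\subsection{Algebraic preliminaries}

\begin{lemma}\label{L1}
Let $0\to U\otimes\OO(-1)\to U'\otimes\OO\to G\to0$ be an exact sequence of vector bundles on $\PP^{m-1}$.

{\rm(a)} If $j\geq0$ and $i-j>-m$, then $H^1(S^jG(i))=0$, and $H^0(S^jG(i))$ is the quotient of $S^jU'\otimes H^0(\OO(i))$ by the image of $U\otimes S^{j-1}U'\otimes H^0(\OO(i-1))$.

{\rm(b)} If $m=3$, the kernel of $S^3U'\to H^0(S^3G)$ is isomorphic to $\Lambda^3U$.

{\rm(c)} The kernel of $\Lambda^2U'\otimes H^0(\OO(1))\to H^0(\Lambda^2G(1))$ is the image of $U\otimes U'$.
\end{lemma}

\begin{proof}
The bundle $S^jG(i)$ has a Koszul resolution with terms $\Lambda^aU\otimes S^{j-a}U'(i-a)$. In (a) none of them has higher cohomology. In (b) the only contribution is $H^2(\Lambda^3U(-3))$. For (c) use the resolution $0\to S^2U(-1)\to U\otimes U'\to\Lambda^2U'(1)$.
\end{proof}

Assume (N1) for the rest of Section 3. For each $r\neq0$ the map $\psi\mapsto r\psi$ embeds $\N$ in $E^*$. Hence $Z$ is a projective bundle over $\PP(S^*)$, smooth and irreducible of dimension $d-2$. It follows that the generic corank of $\sigma_\xi$ on the characteristic variety is one. At such points $d\Delta$ is proportional to $r\psi\ne0$, which gives (N0).

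Write $\OO(i,j)$ for the line bundle on $Z$ of degree $i$ in $r$ and degree $j$ in $\xi$. For $d\geq m+2$ these are all the line bundles on $Z$.

\begin{lemma}\label{L2}
{\rm(a)} If $j\geq 0$ and $i-j>-m$, then $H^1(Z,\OO(i,j))=0$, and the sections of $\OO(i,j)$ are the polynomials of bidegree $(i,j)$ modulo the ideal generated by $\N$. In particular $H^0(\OO(1,1))=T^*$.

{\rm(b)} A quadratic form on $T$ vanishing on $Z$ is a combination of $2\times2$ minors.

{\rm(c)} If $0\ne\psi\in\N$, $g\in\End S$ and $g\psi\in\N$, then $g$ is scalar.
\end{lemma}

\begin{proof}
Part (a) is Lemma \ref{L1}(a) with $U=\N$, $U'=E^*$. For (b), extend the form to $\Hom(S,E)$. By (a), subtracting an element of the ideal makes it vanish on all rank one matrices. For (c), let $\lambda$ be an eigenvalue of $g$. Then $(g-\lambda)\psi\in\N$ has rank less than $m$, so it is zero, and $g=\lambda$.
\end{proof}

The next lemma lets us compare $X$ with a model without computing nonlinear compatibility conditions.

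\begin{lemma}\label{L3}
Let $\g(T)\subset N\otimes S^2T^*$ be subspaces of constant dimension depending holomorphically on $T$. Suppose that the second fundamental forms of $X$ and $X'$ lie in $\g$ at all points. Suppose also that the Taylor expansions of $X$ and $X'$ at the origin first differ by a term $F$ of degree $j\geq3$. Then all derivatives of $F$ of order $j-2$ lie in $\g(T)$.
\end{lemma}

\begin{proof}
Write both manifolds as graphs over $T$. Over $\epsilon B$ their tangent spaces differ by $O(\epsilon^{j-1})$, and their Hessians differ by $\epsilon^{j-2}d^2F(B)+O(\epsilon^{j-1})$. Hence $d^2F(B)\in\g(T)$.
\end{proof}

We identify homogeneous polynomials with symmetric multilinear forms.

\subsection{Lines: Monge-Amp\`ere systems}\label{sec:lines}

\begin{proposition}\label{P3}
If $m\leq3$ and $k=1$, then $X$ is of Monge-Amp\`ere type.
\end{proposition}

\begin{proof}
Place a generic point of $X$ at the origin. Restrict linear combinations of minors to $X$, and consider the lowest Taylor terms $f_j\in S^jT^*$ of these functions. We claim that, for $j\geq2$, every $f_j$ is a combination of $j\times j$ minors. In particular there are none with $j>m$. Given the claim, we can correct each $\psi\in\N$ by minors of orders $2,\dots,m$ to a function vanishing on $X$, which proves the proposition.

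Minors are affine along the characteristic lines, so $\partial_z^2f_j=0$ for $z\in Z$. Lemma \ref{L2}(b) settles the case $j=2$. Also, for generic $\ell$, the restriction of $f_j$ to $T_\ell$ has degree at most one in each coordinate dual to $z_1,\dots,z_m$. For $m=2$ the spaces $T_\ell$ fill a dense subset of $T$, so we are done. Let $m=3$.

\medskip\noindent{\it Step 1: $f_3$ vanishes on a generic $T_\ell$.} The threefold $X\cap\Hom(S,\ell)$ carries three characteristic vector fields $z_i$. Normalise each to be constant along its own lines. The Pl\"ucker vector $p$ then satisfies $z_i^2p=0$. Let $O_1$ and $O_2$ be its first and second osculating spaces, of dimensions $4$ and $7$. If the assertion fails, then $\tau=z_1z_2z_3p\notin O_2$ near the origin.

Write $w=[z_1,z_2]=c_1z_1+c_2z_2+cz_3$. Then
$$z_1^2z_2p=(wz_1+z_1w)p\equiv2c\,z_1z_3p+2c_2\,z_1z_2p\pmod{O_1}.$$
Hence $z_2z_1^2z_2p\equiv2c\tau$ modulo $O_2$, and likewise $z_1z_2^2z_1p\equiv-2c\tau$. The difference of these two operators is $[z_1z_2,w]$, which has order two. So $c=0$. The same holds for the other pairs, so there are coordinates $t_i$ with $\partial_iA=\xi_i\otimes r_i$. The directions of $\xi_i$ and $r_i$ do not depend on $t_i$.

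Equality of mixed derivatives shows that the plane $\la r_1,r_2\ra$ is independent of $t_1,t_2$. If $s_3$ spans its annihilator, then $\hat s_3=s_3+As_3$ can be taken to depend on $t_3$ only. By symmetry, $p$ is proportional to $\hat s_1(t_1)\wedge\hat s_2(t_2)\wedge\hat s_3(t_3)$. Modulo $P_A$, the derivatives $\hat s_i'$ are three pairwise independent vectors of the plane $\ell$. After rescaling the $\hat s_i$, we may thus assume that the $\hat s_i'$ are linearly dependent at the origin. Then $\hat s_1'\wedge\hat s_2'\wedge\hat s_3'=0$, so $\tau\in O_2$, a contradiction.

\medskip\noindent{\it Step 2: $j=3$.} By (N1), the map $T\to E$, $B\mapsto Bs$, is onto for each $s\neq0$. So the matrices of rank at most two in $T$ form the image of a vector bundle over $\PP(S)$. This locus is irreducible of dimension $2d-1$, and the generic $T_\ell$ fill a dense subset of it. By Lemma \ref{L1}(b) with $U=E^*$, $U'=T^*$, the cubics vanishing on it form a space of dimension $\binom d3$. The $3\times3$ minors belong to this space. They are independent on $T$, as one sees by evaluating them on sums of three generic characteristic directions. So they span it.

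\medskip\noindent{\it Step 3: $j\geq4$.} At a generic point, a nonzero derivative of a term $f_j$ is a term $f_{j-1}$. This is Cartan's prolongation property of fundamental forms \cite{GH}. It therefore suffices to exclude $j=4$. By Step 2, the value $f_4(z,z_2,z_3,z_4)$ on characteristic directions vanishes when $\det(r,r_2,r_3)=0$, and also when $\det(r,r_2,r_4)=0$. As a function of $z$ it thus defines a section of $\OO(-1,1)$. This section is zero by Lemma \ref{L2}(a), so $f_4=0$.
\end{proof}

\subsection{Curves of maximal degree: Chasles systems}

If $k=m$ then $R=S^*$, and (\ref{psi1}) gives $\ker\psi\subset\ker\psi_1$.

\begin{proposition}\label{P4}
Suppose that $m=k=2$. Or suppose that $m\geq3$, that (N2) holds, and that $\ker\psi\subset\ker\psi_1$ for generic $(A,\xi)$. Then $X$ is of Chasles type.
\end{proposition}

\begin{proof}
We have $\psi_1=\Gamma_z\psi$ with $\Gamma_z\in\End S$. By (\ref{psi1}),
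\begin{equation}\label{Gz}
\la\Gamma_z\psi,B\ra=-2\la\psi,\II(z,B)\ra,\qquad B\in T .
\end{equation}
By Lemma \ref{L2}(c), the map $g\mapsto g\psi$ embeds $U=\End S/\C$ in $T^*$ for every $\psi\ne0$. So (\ref{Gz}) determines $\Gamma_z\in U$, holomorphically wherever the rational map $Z\dashrightarrow\PP(\N)$ is defined. That is the case outside codimension two. By Hartogs' theorem and Lemma \ref{L2}(a), $\Gamma_z=\Gamma(z)$ for a linear map $\Gamma:T\to U$.

Let $X'$ be the Chasles system (\ref{Ch}) with this $\Gamma$. By (\ref{curve}), $X$ and $X'$ have the same characteristic curves through the origin. We show that $X=X'$.

\medskip\noindent{\it Case $m=2$.} It suffices to show that, for generic $\ell$, the surface $X\cap\Hom(S,\ell)$ is determined by its two characteristic conics through the origin.

View this surface as a congruence of lines $P^\perp$ in $\PP^3=\PP((S\oplus\ell)^*)$. The points $\Pi^\perp$ of the two characteristic families trace two arcs $f_1,f_2$, and the congruence consists of the lines joining $f_1$ to $f_2$. The lines through a point $o\in f_1$ form a characteristic conic. So they lie on an irreducible quadric cone $Q_o$ with vertex $o$, which contains $f_2$.

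The tangent line to $f_1$ at $o$ is a generator of $Q_o$. Indeed, take $\eta\in\ell$ independent of $\xi$. The tangent vector to $f_1$ is tangent to $\mathcal Y$, so it annihilates every $\varphi(t)\eta=\chi(t)\psi\eta$. An everywhere injective $3\times2$ pencil is a single Kronecker block. So $\chi$ is equivalent to the multiplication of binary linear forms. For fixed $e\ne0$ the vectors $\chi(t)e$ therefore span one of the planes $P(t)$, $t\in\PP^1$, as claimed.

The arc $f_2$ lies on two distinct cones. Its Zariski closure $C_2$ thus has degree at most four, and projects from each $o\in f_1$ onto a conic. There are three cases.
\begin{itemize}
\item $C_2$ is a non-planar quartic. Then all the $Q_o$ belong to one pencil. By Bertini's theorem their vertices lie on $C_2$. But projection from a smooth point of a quartic cannot have a conic as its image.
\item $C_2$ is a twisted cubic. By the same parity of degrees, $f_1\subset C_2$.
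\item $C_2$ is planar. Then it is a conic, and its plane misses $f_1$.
\end{itemize}
The same applies to the closure $C_1$ of $f_1$. Suppose that both curves are conics. Every tangent line of $C_1$ meets $C_2$, and so passes through one of at most two points of the plane of $C_1$. This is impossible. Hence $C_1=C_2$ is a twisted cubic. It is the residual intersection of the two cones whose vertices lie on the line $P_0^\perp$, and these cones are given by the two conics through the origin.

\medskip\noindent{\it Case $m\geq3$.} Let $\delta$ be the difference of the second fundamental forms of $X$ and $X'$ at the origin. By (\ref{Gz}), $\la\psi,\delta(z,B)\ra=0$. So at points of corank one, $\delta(z,B)=\sigma(\xi\otimes v)$ for a unique $v\in S^*/r$. By (N2), $v$ extends to a section of the pull-back of the tangent bundle of $\PP(S^*)$. Hence $v=rg_B$ with $g_B\in U$, and $\delta(C,B)=\sigma(Cg_B)$ for all $C\in T$. By symmetry, $0=\la\psi,\delta(B,z)\ra=\la g_z\psi,B\ra$. So $g_z$ is scalar, and $\delta=0$.

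Thus $X$ and $X'$ have the same 2-jet, and $\II\in\g_C$ on an open subset of $X$. By Lemma \ref{L3} it remains to show that a cubic $F$ whose derivatives lie in $\g_C(T)$ is zero. Write $F(C,B,B)=\sigma(B\Gamma_C(B))$, with $\Gamma_C(B)\in U$ bilinear. If $\psi B=0$, polarisation gives
$$0=2\la\psi,F(C,B,B)\ra=\la\psi,B\Gamma_B(C)+C\Gamma_B(B)\ra=\la\Gamma_B(B)\psi,C\ra$$
for all $C\in T$. So the quadratic map $B\mapsto\Gamma_B(B)\in U$ vanishes on each subspace $\{B\in T:\psi B=0\}$. These subspaces are the annihilators of $U\psi\subset T^*$. Lemma \ref{L1}(a) on $\PP(\N)$, with $(i,j)=(0,2)$, shows that no nonzero quadric vanishes on all of them. Hence $F(B,B,B)=0$.
\end{proof}

This proves Theorem \ref{T2}(b).

\subsection{Conics in three components: mixed systems}

\begin{proposition}\label{P5}
Let $m=3$, $k=2$, and assume (N2). Then $X$ is of Chasles or mixed type.
\end{proposition}

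We identify $\Lambda^2S^*$ with $S$. The proof has five steps.

\medskip\noindent{\bf Step 1: a covector attached to $\II$.} By (\ref{psi1}) and (N2), the class of $q$ extends to a section of $(S^*/r)\otimes\OO(2,1)$ on $Z$. By Lemma \ref{L2}(a) it lifts to a polynomial $r\Gamma(z)$, with $\Gamma:T\to\End S$ linear. Lemma \ref{L2}(b) then gives
\begin{equation}\label{NF}
\II(B,B)=-\sigma(B\Gamma(B))+\mu(B,B),
\end{equation}
where $\mu(\xi\otimes r,\eta\otimes s)$ is skew in $\xi,\eta$ and in $r,s$. By (\ref{psi1}), the covectors $\psi_1$ and $\Gamma(z)\psi-2\la\psi,\mu(z,\cdot)\ra$ agree on $T$. Both vanish on $\xi\otimes S^*$, so they differ by a multiple of $\psi$:
\begin{equation}\label{star}
s\psi_1\eta=s(\Gamma(z)+c)\psi\eta-2\la\psi,\mu(\xi\otimes r,\eta\otimes s)\ra .
\end{equation}

For a plane $\ell=\la\xi,\eta\ra\subset\ker\psi$, define $b=b(\psi,\ell)\in S^*$ by
$$\la\psi,\mu(\xi\otimes r,\eta\otimes s)\ra=\det(b,r,s)\qquad\text{for all } r,s\in S^*.$$
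The restriction $h$ of $\la\psi,\II\ra$ to $T_\ell$ does not depend on the chart. If $b\ne0$, it is a nonzero multiple of $\det(B|_{\ker b})$. If $b$ vanishes identically, then (\ref{star}) gives $\ker\psi\subset\ker\psi_1$, and Proposition \ref{P4} applies. {\it Assume from now on that $b\not\equiv0$.} Putting $s=q$ in (\ref{star}), and using $q\psi_1\in R\psi$, we obtain
\begin{equation}\label{bR}
b\in R=\la r,q\ra .
\end{equation}

The pairs $(\psi,\xi)$ with $\psi\xi=0$ form a projective bundle over $\PP(\N)$. By (N2), it is isomorphic to $Z$ outside codimension two. So for generic $(\psi,\ell)$, the line $\PP(\ell)$ consists of points of corank one. It defines a curve in $Z$ that misses any given subset of codimension two. On $\ell$, the symbol reduces to a $2\times3$ pencil of constant rank. Hence $r(\xi)$ traces a smooth conic $r(\ell)$, and $z$ traces a twisted cubic spanning the four-dimensional space $T_\ell$. The quadric $h$ contains this cubic and determines $b$.

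Remove from $r\wedge q\in S\otimes H^0(\OO(3,1))$ its divisor of zeros. We obtain a section $s_0$ of $S\otimes\OO(i,j)$ that spans $R^\perp$. Restriction to the fibres of $Z\to\PP(S^*)$ shows that $j\in\{0,1\}$. On $\PP(\ell)$ the degree of $s_0$ is $2i+j$, while by (\ref{bR}) $s_0$ is proportional to $r(\xi)\wedge b$. Therefore
$$(i,j)=(1,0)\ \text{ if }b\notin r(\ell),\qquad(i,j)=(0,1)\ \text{ if }b\in r(\ell).$$

\medskip\noindent{\bf Step 2: the case $b\in r(\ell)$ does not occur.} Suppose that it holds identically. All our assumptions pass to a generic travelling wave reduction with five independent variables. For (N1) this is because the rank of a $3\times5$ matrix drops in codimension three. So let $d=5$ and $\ell=\ker\psi$. Write $b=r(\xi_b)$. Then $z_b=\xi_b\otimes b$ lies in the kernel of $h$. Since $h$ contains a twisted cubic, it has rank exactly three. We first prove:
\begin{equation}\label{K}
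\text{the covector $b\psi\in E^*$ has constant direction along characteristic curves.}
\end{equation}

Fix a generic curve, with its space $\Pi$ and its constant vector $s_0$. On the common kernel of $R\psi$, which has dimension three and contains $\xi$, the map $\psi(t)$ takes values in $\la s_0\ra$. Hence $\ker\psi(t)=\la\xi,\eta(t)\ra$, with $\eta(t)$ of degree at most one in $t$. For $\theta\in(\Pi/s_0)^*$, the vector $\eta(t)\otimes\theta$ is annihilated by the whole pencil $\varphi$, so it is tangent to $\mathcal Y$ at $\Pi$. Let $\II_{\mathcal Y}$ be the second fundamental form of $\mathcal Y$ in a fixed affine chart centred at $\Pi$, and put
$$G_t(\theta)=\la\varphi(t),\II_{\mathcal Y}(\eta(t)\otimes\theta,\eta(t)\otimes\theta)\ra .$$
This is a polynomial of degree at most three in $t$.

Lift $\eta(t)\otimes\theta$ to a tangent vector $(B,\delta\xi)$ of $\mathcal Z$ at $(A(t),\xi)$. Then $B\in T_\ell$ and $\delta\xi\in\ell$. For such vectors, tangency to $\mathcal Z$ means $h(z,B)=0$, and every $B$ with this property arises, modulo $z$.

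We have $G_t(\theta)=h(B,B)$. To see this, take a curve $(P_\epsilon,\Pi_\epsilon)$ in $\mathcal Z$ with the given velocity. Both spaces lie in $K=P(t)+\ell$ to first order. Their second-order terms give a map $\Pi\to V^*/K$ and its restriction to $P(t)$. Composing with $\varphi(t):V^*/K\to P(t)$ and taking traces yields $G_t(\theta)$ and $h(B,B)$. The two traces are equal because the image lies in $P(t)$.

The vector $z$ is isotropic and not in the kernel of $h$. So $h$ has rank one on the orthogonal complement of $z$, and $G_t$ has rank one. Let $\ker b=\la s_0,v\ra$, and put $\hat v=v+A(t)v$. Since $Bs_0\in\la\xi\ra$, the determinant $Bs_0\wedge Bv$ is divisible by $\theta(\hat v)$. Thus $G_t=c(t)\,\theta(\hat v(t))^2$.

Choose $\hat v(t)\in\Pi/s_0$ to be a primitive polynomial vector. Then $c(t)$ is a polynomial, and $2\deg\hat v\le3$. As $\hat v(t)$ lies in the image of the everywhere injective pencil (\ref{chi}), we get $\hat v(t)=\chi(t)e$ with $e$ constant. So $b(t)\in R$ is proportional to $b(0)(1+t\Gamma)^{-1}$, with $\Gamma$ as in (\ref{curve}). By (\ref{psi1}), $b(t)\psi(t)$ is then proportional to $b(0)\psi$. This proves (\ref{K}).

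By continuity, (\ref{K}) also holds on the curve tangent to $z_b$. For this curve (\ref{star}) gives $\psi_1\ell=0$, so $\ker\psi(t)$ is constant. Applying (\ref{star}) at each of its points, we find that $b(t)$ is proportional to $\dot r(t)$. But (\ref{pencil}) gives
$$\dot r(t)\psi(t)=(r-tq)\psi+O(t^2).$$
Hence $r\wedge q=0$ at $z_b$.

The points $z_b$ sweep out an irreducible surface $D$ in the threefold $Z$, and $D$ has degree one over $\PP(\N)$. Since $(i,j)=(0,1)$, the divisor of zeros of $r\wedge q$ is given by a cubic in $r$. So $D$ is the preimage of a curve in $\PP(S^*)$. Its degree over $\PP(\N)$ is then the intersection number of that curve with the conic $r(\ell)$, which is even. This is a contradiction.

\medskip\noindent{\bf Step 3: the 2-jet.} Now $s_0$ is linear in $r$ and is annihilated by $r$. So $s_0=r\wedge e^3$ in a suitable basis, and $R=\la r,e^3\ra$. By (\ref{bR}), $b$ is proportional to $e^3$ for all $(\psi,\ell)$. Put $S_1=\ker b=\la e_1,e_2\ra$.

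We have $r\wedge q=c\cdot r\wedge e^3$, with $c$ a section of $\OO(2,1)$. So in (\ref{NF}) we may take $\Gamma(B)=\gamma(B)\otimes e^3$. Write $\mu(B,B)=\sum_{a<a'}\mu_{aa'}(B_a\wedge B_{a'})$. For $a=1,2$, the form $\la\psi,\mu_{a3}\ra$ vanishes on $\ker\psi$ for every $\psi$. Lemma \ref{L1}(c) on $\PP(\N)$, with $U=S^*$ and $U'=E^*$, gives linear maps $\omega_a:E\to S^*$ with
$$\mu_{a3}(\xi\wedge\eta)=\sigma\bigl(\eta\otimes\omega_a(\xi)-\xi\otimes\omega_a(\eta)\bigr).$$
Put $s=e^3$ in (\ref{star}). Since $e^3\psi_1\in R\psi$, we get $r_1\omega_1(\xi)+r_2\omega_2(\xi)\in\la r,e^3\ra$ on $Z$.

Fix $r_1,r_2$ and evaluate this covector on $r_2e_1-r_1e_2$. The result is a linear form in $\xi$ that vanishes on the fibres of $Z$ over a line in $\PP(S^*)$. Such a form defines a section of $\N\otimes\OO(-1)$ on that line, so it is zero. Hence $\omega_a(\xi)|_{S_1}=\alpha(\xi)e^a$ for some $\alpha\in E^*$. Substituting, and using $\sigma(B)=0$, we find
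$$\mu_{13}(B_1\wedge B_3)+\mu_{23}(B_2\wedge B_3)=\sigma(B\beta B)+\sigma_3(B\gamma'(B)),\qquad\beta=e_3\otimes\alpha,$$
with $\gamma'$ linear. The term $\sigma(B\beta B)$ is removed by a change of chart. Therefore, at each generic point $P$, the manifold $X$ has the 2-jet of a mixed system $X_P$. The hyperplane $H_P$ of that system meets $P$ in $S_1$.

\medskip\noindent{\bf Step 4: the hyperplane is constant.} On $X_P$ the field $\ker b$ is $P'\mapsto P'\cap H_P$, by (\ref{Mix}). We claim that the fields $\ker b$ of $X$ and of $X_P$ have the same first derivative at $P$.

Let $F$ be the difference of the cubic Taylor terms. Subtracting conditions (\ref{LD}) for the two manifolds at nearby points gives $\la\psi,F(B,z,z)\ra=0$ for all $B\in T$. So $\la\psi,F\ra|_{T_\ell}$ is singular along the twisted cubic. It vanishes on the secants of that curve, and hence on $T_\ell$. Now displace $P$ in a direction $B\in T_\ell$. The tangent spaces of $X$ and $X_P$ agree to first order, so $(\psi,\ell)$ can be continued in the same way on both. To first order, the two forms $h$ then differ by a multiple of $\la\psi,F(B,\cdot,\cdot)\ra|_{T_\ell}=0$. Since $h$ determines $b$ and the spaces $T_\ell$ span $T$, the claim follows.

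For nonzero $s\in S_1$, the map $B\mapsto Bs$ sends $T$ onto $E\cong H_P/S_1$. So $H_P$ is spanned by $S_1$ and the first derivatives of its sections. In particular it depends holomorphically on $P$, and its derivative along $B\in T$ is a linear form $\kappa_B$ on $H_P/S_1$. Symmetry of second derivatives gives
$$\kappa_B(Cs)=\kappa_C(Bs),\qquad B,C\in T,\quad s\in S_1 .$$
Each characteristic direction $z$ kills some nonzero $s\in S_1$. Hence $\kappa_z=0$, and $H_P=H$ is constant.

\medskip\noindent{\bf Step 5: higher jets.} Take a chart with $H=S_1\oplus E$. The second fundamental forms of $X$, and of all mixed systems with hyperplane $H$, lie in
$$\g(T)=\{\sigma_3(B\gamma(B))+\mu(B_1\wedge B_2)\}.$$
As $\sigma_3$ is onto, $B\mapsto M=(B_1,B_2)$ maps $T$ onto $\Hom(S_1,E)$. Let $T^0$ be the kernel. If $M=\xi\otimes\rho$ with $\rho\in\la e^1,e^2\ra$, then $\sigma_3(B_3)=-\sigma(\xi\otimes\rho)$. So for $g\in S$,
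\begin{equation}\label{rank1}
\sigma_3(Bg)=\sigma\bigl(\xi\otimes(\rho(g)e^3-e^3(g)\rho)\bigr).
\end{equation}
Since $\N$ contains no rank one matrix, $g\mapsto g\otimes e^3\psi$ embeds $S$ in $T^*$ for each $\psi\neq0$.

The dimension of $\g(T)$ is constant. Indeed, suppose that $(\gamma,\mu)$ gives the zero form. Polarisation shows that $\gamma(T^0)=0$. Then (\ref{rank1}) gives $\gamma(B)=\alpha(B_2)e_1-\alpha(B_1)e_2$ with $\alpha\in E^*$. Each such $\gamma$ occurs, with a unique $\mu$. So Lemma \ref{L3} applies.

Let $F$ be a cubic with $F(C,B,B)=\sigma_3(B\gamma_C(B))+\mu_C(B_1\wedge B_2)$, linearly in $C$. For $B\in T^0$ we have $2F(C,B,B')=\sigma_3(B'\gamma_C(B))$. So the symmetric form $\la\psi,F(B,\cdot,\cdot)\ra$ lies in the symmetric square of $S\otimes e^3\psi$. As $\psi$ varies it defines a section of $S^2S\otimes\OO(-1)$, which must vanish. Thus $F$ descends to $\Hom(S_1,E)$, and we may assume the same for $\gamma_C(B)$.

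For $M=\xi\otimes\rho$, formula (\ref{rank1}) gives
$$F(C,M,M)=\sigma(\xi\otimes y_C),\qquad y_C=\rho(\gamma_C(M))\,e^3-e^3(\gamma_C(M))\,\rho .$$
Differentiate $F(M,M,M)=\sigma(\xi\otimes y_M)$ with respect to $\xi$ in a direction $\eta$. We find that $\sigma(\eta\otimes y_M)$ lies in $\sigma(\xi\otimes\la\rho,e^3\ra)$ for all $\eta$. By (N1), $y_M=0$. So $F$ vanishes on rank one matrices, and $y_C=0$ whenever $C$ is tangent to that locus.

For $C=\eta\otimes\rho'$, both coefficients of $y_C$ are therefore skew in $\xi,\eta$ and divisible by $\rho\wedge\rho'$. Counting degrees in $\rho$, we get
$$y_C=(\rho\wedge\rho')\bigl(\rho(\pi(\xi\wedge\eta))\,e^3-e^3(\pi(\xi\wedge\eta))\,\rho\bigr)$$
for some $\pi:\Lambda^2E\to S$. Hence $F-3\sigma_3(B\pi(B_1\wedge B_2))$ is singular along the rank one locus. It vanishes on the secants of this locus, which fill $\Hom(S_1,E)$. So by adjusting $\pi$ in (\ref{Mix}), we obtain a mixed system with the same 3-jet as $X$.

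Finally, let $G$ be a quartic whose second derivatives lie in $\g(T)$. By the above, $G$ descends to $\Hom(S_1,E)$ and is singular along the rank one locus. For $M=\xi\otimes\rho$ and $M'=\eta\otimes\rho'$, formula (\ref{rank1}) gives
$$G(M+M')=6G(M,M,M',M')\in\sigma(\xi\otimes\la\rho,e^3\ra).$$
We also have $M+M'=\xi\otimes(\rho-c\rho')+(\eta+c\xi)\otimes\rho'$ for every $c$. For generic $\xi$ this forces $G(M+M')\in\la\sigma_3(\xi)\ra$. Likewise $G(M+M')\in\la\sigma_3(\eta)\ra$, so $G=0$. By Lemma \ref{L3}, $X$ coincides with the mixed system. This proves Proposition \ref{P5}. \hfill$\Box$

\subsection{Proof of Theorem \ref{T1} and of the Corollary}

All listed types are linearly degenerate by Proposition \ref{P1}. Conversely, $1\le k\le m$ by Proposition \ref{P2}. The case $k=1$ is Proposition \ref{P3}, and the case $k=m$ is Proposition \ref{P4}. The only other case, $m=3$ and $k=2$, is Proposition \ref{P5}. This proves Theorem \ref{T1}.

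In the Corollary, (c) and (d) are equivalent by Theorem \ref{T1}(a). Linear degeneracy can be tested on generic two-dimensional reductions, and each of these lies in a four-dimensional reduction of rank four. So (a), (b) and (c) are equivalent by Theorem 1 of \cite{DFKN3}. Lax pairs are given in \cite{DFKN2} for the Monge-Amp\`ere type, and in Section \ref{sec:Lax} for the Chasles type.

\section{Concluding remarks}

We have classified linearly degenerate systems with two components for $d\geq3$, and with three components for $d\geq5$, under the stated non-degeneracy conditions. The proofs are organised by one invariant, the degree of the characteristic curves.

For $\Gr(4,7)$ our results are partial. Linearly degenerate ninefolds satisfying (N0) are algebraic, and they include the three types above. We have not proved that there are no others, since (N1) cannot hold when $d=4$. We also make no claim that mixed systems are integrable. The conjecture of \cite{DFKN3} on integrable systems in $\Gr(4,7)$ is thus not decided here, but Theorem \ref{T2}(c) shows that it cannot follow from linear degeneracy alone.

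For $m\geq4$ there are constructions besides (\ref{part}). If $m$ is even, the proof of Proposition \ref{P1} also works for $\E=\Lambda^2S$ with $p^0$ non-degenerate. Then $X$ consists of the supports of the bivectors of rank $m$ in a linear subspace of $\Lambda^2V^*$. A complete list for four components remains to be found.

\end{document}
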